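\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\epsilon}
\def\p{\partial}
\def\o{\omega}
\def\ls{\lesssim}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Boundary layer operators at high frequency]{Boundary layer operators at high frequency:\\ sharp $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp dependence on the wavenumber of the $L^2$ norms of the Helmholtz single and double layer operators on piecewise smooth, piecewise curved and piecewise $C^{1,\alpha}$ boundaries, in every dimension. This removes the logarithmic losses from the estimates of Galkowski--Smith and Han--Tacy--Galkowski. For Lipschitz boundaries in three or more dimensions, we show that the single layer estimate must lose at least a logarithm.
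\end{abstract}

\maketitle

\section{Introduction}

The boundary integral operators of acoustic scattering have kernels which are singular on the diagonal and oscillate away from it. The oscillation degenerates along rays tangent to the boundary, and these rays govern the size of the operators at high frequency. We first recall what is known, and then describe the geometry that suggests how to obtain sharp estimates.

\subsection{Boundary layer operators}
Let $\Gamma$ be the boundary of a bounded Lipschitz domain in $\R^n$, $n\ge2$, with outer normal $\nu$ and surface measure $\sigma$. Let $\Phi_k$ be the outgoing solution of $(-\Delta-k^2)\Phi_k=\delta_0$. The single layer and adjoint double layer operators on $L^2(\Gamma)$ are
\begin{align*}
S_k\phi(x)&=\int_\Gamma\Phi_k(x-y)\phi(y)\,d\sigma(y),\\
D_k'\phi(x)&=p.v.\int_\Gamma\nu(x)\cdot\nabla\Phi_k(x-y)\phi(y)\,d\sigma(y).
\end{align*}
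The double layer operator $D_k$ is the transpose of $D_k'$ and has the same norm. These norms enter the condition numbers and error bounds of boundary element methods \cite{CGLS,GSp}, and the resonance free regions of potentials carried by hypersurfaces \cite{GSm,Ga}.

Call $\Gamma$ \emph{piecewise $C^{1,\alpha}$} (resp.\ \emph{piecewise smooth}) if it is a finite union of compact subsets of embedded $C^{1,\alpha}$ (resp.\ $C^\infty$) hypersurfaces. Call it \emph{piecewise curved} if the hypersurfaces are smooth with definite second fundamental forms.

For Lipschitz $\Gamma$ and $n=2,3$, Chandler-Wilde, Graham, Langdon and Lindner \cite{CGLL} proved $\|S_k\|\ls k^{(n-3)/2}$ and $\|D_k\|\ls k^{(n-1)/2}$. Galkowski and Smith \cite{GSm}, and Galkowski in the appendix to Han and Tacy \cite{HT}, obtained in all dimensions
\begin{equation}\label{old}
\begin{aligned}
\|S_k\|&\ls k^{-\frac12}\log k,&\|D_k\|&\ls k^{\frac14}\log k&&\text{(piecewise smooth)},\\
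\|S_k\|&\ls k^{-\frac23}\log k,&\|D_k\|&\ls k^{\frac16}\log k&&\text{(piecewise curved)}.
\end{aligned}
\end{equation}
The first of the four bounds needs only $C^{1,1}$ pieces. The powers are optimal. The logarithms were known to be unnecessary in the first bound when $n=2$, and for smooth, strictly convex obstacles \cite{Ga}. To our knowledge the general case has remained open; see the discussion in \cite{GSp}.

\subsection{The cubic geometry}
An arc of length $s$ on a curve of curvature $\kappa$ has a chord of length $s-\kappa^2s^3/24+\cdots$. Near tangency, $S_k$ therefore resembles a fractional integral along a cubic, taken at a single frequency. On a strictly convex boundary the corresponding canonical relation is the billiard relation, which folds exactly where it meets the diagonal \cite{MT}.

Felea, Greenleaf and Pramanik \cite{FGP} analyzed operators with this geometry. They cut the operator at the cube root of the frequency and decomposed the remainder dyadically, in the manner of Phong and Stein \cite{PS}. They then summed the dyadic terms by almost orthogonality.

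We take this scheme from \cite{FGP}. For two different curved pieces of $\Gamma$, the part of $S_k$ with $|x-y|\sim r$ obeys the same bound $k^{-2/3}$ for every dyadic $r\in[k^{-1/3},1]$. Only lines tangent to both pieces prevent these terms from being summable. A line touches a strictly convex hypersurface at most once, and this will make different values of $r$ almost orthogonal.

\subsection{Objectives and scope}
Our goal is to remove the four logarithms in (\ref{old}), and to find out how much regularity the resulting estimates require. We consider real $k\ge2$. The pieces of $\Gamma$ may meet at corners or tangentially.

\subsection{Main results}
\begin{theorem}\label{main}
One has $\|S_k\|\le Ck^{-a}$ and $\|D_k\|\le Ck^{b}$, with $C$ independent of $k$, where
\[
(a,b)=\begin{cases}
\bigl(\frac12,\frac1{2+2\alpha}\bigr),&\Gamma\text{ piecewise }C^{1,\alpha},\ 0<\alpha<1,\\[2pt]
\bigl(\frac12,\frac14\bigr),&\Gamma\text{ piecewise smooth},\\[2pt]
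\bigl(\frac23,\frac16\bigr),&\Gamma\text{ piecewise curved}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{lip}
Let $n\ge3$ and let $\e(k)\to0$ as $k\to\infty$. There is a bounded Lipschitz domain for which $\|S_k\|\ge\e(k)\,k^{-1/2}\log k$ along a sequence $k\to\infty$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[1.]
\item All the exponents in Thm.~\ref{main} are sharp; see \S\ref{sec-sharp}. For $C^{1,\alpha}$ surfaces in $\R^3$, the theorem improves each bound of \cite{CGLL} by a factor of at least $k^{1/2}$.

\item Two questions are left open. We do not treat the endpoint $\alpha=1$ for $D_k$, and we do not determine the best exponents for Lipschitz boundaries when $n\ge3$; see \S\S\ref{final}.

\item Several other ingredients are borrowed. Factoring layer operators through restriction estimates is the method of \cite{GSm,HT}. In \S\ref{sec-holder}, the treatment of rough graphs is in the spirit of \cite{BHT}, and the angle-dependent slabs are modeled on \cite{SS}. The pairing of a Rellich identity with an exterior mass estimate in \S\ref{sec-double} is due, for eigenfunctions, to Christianson, Hassell and Toth \cite{CHT}. A different endpoint problem, restriction in codimension two, is studied in \cite{WZ}.
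\end{enumerate}

\subsection{Layout of the paper}
The dyadic decomposition and a trace lemma are set up in \S\ref{sec-back}, and \S\ref{sec-sharp} contains the lower bounds. Trace estimates on $C^{1,\alpha}$ hypersurfaces are proved in \S\ref{sec-holder}. The cube root decomposition is carried out in \S\ref{sec-curved}, and the double layer on smooth pieces is treated in \S\ref{sec-double}. We assemble Thm.~\ref{main} in \S\ref{sec-proof} and prove Thm.~\ref{lip} in \S\ref{sec-lip}.

\section{Background}\label{sec-back}

\subsection{Preliminaries}
Throughout, $\Sigma,\Sigma'$ are compact pieces of Lipschitz hypersurfaces. We write $[K]:L^2(\Sigma')\to L^2(\Sigma)$ for the operator with kernel $K(x-y)$, and $[\p_\nu K]$ for the one with kernel $\nu(x)\cdot\nabla K(x-y)$. For $\rho>0$ let
\[
E_\rho f(x)=\rho^{\frac{n-1}2}\int_{S^{n-1}}e^{i\rho x\cdot\o}f(\o)\,d\o .
\]
For $A\subset\Sigma$, let $\|E_\rho\|_A$ be its norm from $L^2(S^{n-1})$ to $L^2(A)$. This norm is unchanged by translating $A$. We use the following known facts.
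\begin{enumerate}[(F1)]
\item $\int_{|x|\le R}|E_\rho f|^2dx\ls R\|f\|^2$. This follows from Plancherel's theorem.
\item If $\Sigma$ is smooth with definite second fundamental form, then $\|E_\rho\|_\Sigma\ls(1+\rho)^{1/6}$ \cite{Ta,BGT,Hu}; for this formulation see \cite{GSm}.
\item Truncations of the kernel $x/|x|^n$ are uniformly bounded from $L^2(\Sigma')$ to $L^2(\Sigma)$ \cite{CMM,Da}.
\item If $\|G_i^*G_j\|+\|G_iG_j^*\|\le A^22^{-|i-j|}$, then $\|\sum G_j\|\ls A$. This is the Cotlar--Knapp--Stein lemma \cite{St}.
\end{enumerate}

\subsection{Oscillatory representation of the operators}
Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $r=2^j/k$, $j\ge1$, set
\[
\Phi^0=\chi(k|x|)\Phi_k,\qquad\Phi^r=\bigl(\chi(|x|/r)-\chi(2|x|/r)\bigr)\Phi_k .
\]
Then $\Phi_k=\Phi^0+\sum_r\Phi^r$, and on bounded sets only $r\ls1$ occurs.

For $|x|\le2/k$, the gradient $\nabla\Phi^0$ is a multiple of $\chi(k|x|)x/|x|^n$ plus $O(k|x|^{2-n})$. Also $|\Phi^0|\ls|x|^{2-n}$, with a factor $1+|\log k|x||$ if $n=2$. Schur's lemma and (F3) give
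\begin{equation}\label{zero}
k\|[\Phi^0]\|+\|[\nabla\Phi^0]\|\ls1 .
\end{equation}

For $k|x|\ge1$, $\Phi_k=k^{n-2}e^{ik|x|}a(k|x|)$ with $a$ a symbol of order $-\frac{n-1}2$. Likewise $\widehat{d\o}(x)=\sum_\pm e^{\pm i|x|}a_\pm(|x|)$ for $|x|\gtrsim1$, with $a_\pm$ of the same order. Write the Fourier transform of $\Phi^r$ as $(2\pi)^nm_r(|\xi|)$. Then
\begin{equation}\label{rep}
[\Phi^r]=\int_0^\infty m_r(\rho)E_\rho E_\rho^*\,d\rho,\qquad
|m_r(\rho)|\le C_N\frac rk(1+r|\rho-k|)^{-N}.
\end{equation}
For $\rho\ge k/2$ the bound follows by inserting the two expansions and integrating by parts in $|x|$. For $\rho<k/2$ the phase $k|x|-x\cdot\xi$ has gradient at least $k/2$.

\begin{lemma}\label{factor}
Let $L$ be $1$, $\nabla$ or $\p_\nu$. Suppose that
\[
\|LE_\rho\|_{\Sigma\cap B}\,\|E_\rho\|_{\Sigma'\cap B}\le H(1+\rho/k)^2
\]
for all $\rho>0$ and all balls $B$ of radius $4r$. Then $\|[L\Phi^r]\|\ls H/k$.
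\end{lemma}

\begin{proof}
The kernel vanishes for $|x-y|>2r$, so it suffices to bound $1_B[L\Phi^r]1_B$. Apply (\ref{rep}), noting that $\rho/k\le1+r|\rho-k|$.
\end{proof}

\subsection{A technical tool: transversal traces}
\begin{lemma}\label{trans}
Let $0<\theta\le1$, and let $A$ be a bounded subset of a graph $x_n=\varphi(x')$ with Lipschitz constant at most $\theta/4$. If $|\o_n|\ge\theta$ on $\supp f$, then $\|E_\rho f\|^2_{L^2(A)}\le C_n\theta^{-1}\|f\|^2$.
\end{lemma}

\begin{proof}
We may take $\varphi$ compactly supported without changing $A$ or the Lipschitz bound. By symmetry and a geometric series, it suffices to obtain the bound $C/\vartheta$ when $\vartheta\le\o_n\le5\vartheta/4$ on $\supp f$, where $\vartheta\ge\theta$. Let $M$ be the norm of $E_\rho$ from such $f$ to $L^2(dx')$ on the whole graph. It is finite because the graph is flat outside a compact set.

Let $\|f\|=1$ and $u=E_\rho f$. The field $\operatorname{Im}\bar u\nabla u$ is divergence free. Its flux through the graph thus equals its flux through $\{x_n=0\}$, which is $(2\pi)^{n-1}\rho$ by Plancherel's theorem. Hence, on the graph,
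\[
\vartheta\int|u|^2dx'=(2\pi)^{n-1}-\operatorname{Re}\int\bar u\,\bigl[E_\rho((\o_n-\vartheta)f)-\nabla\varphi\cdot E_\rho(\o'f)\bigr]dx' .
\]
The last term is at most $\frac12\vartheta M^2$ in modulus. Taking the supremum over $f$ gives $\vartheta M^2\le2(2\pi)^{n-1}$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sec-sharp}
Examples attaining the exponents in the last two cases of Thm.~\ref{main} are given in \cite{HT}; see also \cite{CGLL,GSp}. They show in particular that $a=\frac12$ is sharp in the first case. Only one exponent remains.

\begin{proposition}
Let $0\le\alpha<1$ and $\e(k)\to0$. There is a $C^{1,\alpha}$ domain for which $\|D_k\|\ge\e(k)k^{1/(2+2\alpha)}$ along a sequence $k\to\infty$.
\end{proposition}

\begin{proof}
Start with a smooth domain whose boundary contains a disc in $\{x_n=0\}$. Choose disjoint cubes $\mathcal C_1,\mathcal C_2,\dots$ in this disc. Constants below may depend on $m$.

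In $\mathcal C_m$ take disjoint closed segments $I,J$ on one line parallel to the $x_1$ axis, with $I$ to the left of $J$. Let $\eta_m\in C_0^\infty(\mathcal C_m)$ vanish near $I$ and be a positive constant near $J$. Take it so small that
\[
\varphi_m=\eta_m\,\ell^{1+\alpha}\sin(x_1/\ell)
\]
has $C^{1,\alpha}$ norm at most $2^{-m}$ for all $\ell\le1$. Replace $\mathcal C_m$ by the graph of $\varphi_m$, with $\ell^{1+\alpha}=ck^{-1/2}$ and $c$ small.

Let $I^*,J^*$ be the parts of the graph over the $ck^{-1/2}$-neighborhoods of $I,J$. For $x\in J^*$ and $y\in I^*$,
\[
k|x-y|=k(x_1-y_1)+O(c^2),\qquad\nu(x)\cdot\frac{x-y}{|x-y|}=\nu_1(x)+O(k^{-\frac12}).
\]
On a fixed proportion of $J^*$ we have $|\nu_1|\sim\ell^\alpha\gg k^{-1/2}$. Test on $\phi=e^{iky_1}1_{I^*}$. There is no cancellation in the integral, so on this part of $J^*$
\[
|D_k'\phi|\gtrsim k^{\frac{n-1}2}\ell^\alpha\sigma(I^*)\sim k^{\frac12}\ell^\alpha\sim k^{\frac1{2+2\alpha}} .
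\]
Since $\sigma(I^*)\sim\sigma(J^*)$, we get $\|D_k\|\ge c_mk^{1/(2+2\alpha)}$ for large $k$, whatever the rest of the boundary is. Choose $k=k_m\ge m$ with $\e(k_m)\le c_m$, and make all the replacements at once.
\end{proof}

\section{The H\"older case}\label{sec-holder}

\subsection{Dirichlet traces}
For $C^{1,1}$ hypersurfaces, Prop.~\ref{dir} below is a rescaled form of an estimate in \cite{GSm}. At lower regularity we need a substitute for H\"ormander's $L^2$ bound for oscillatory integral operators.

Let $\mathcal G$ be the set of $\varphi:\R^m\to\R$ with $|\nabla\varphi|\le\frac14$ and H\"older seminorm $[\nabla\varphi]_\alpha\le1$.

\begin{lemma}\label{rough}
Let $\Psi(Z,W)$ be real and smooth on $\R^{m+1}\times\R^{m+1}$. Assume that its derivatives of order $\ge2$ are bounded and that $\|\p_Z\p_W\Psi-I\|\le\frac14$. Given $\psi\in\mathcal G$, $\Lambda>0$ and $f$ supported in a unit cube, put
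\[
F(Z)=\int e^{i\Lambda\Psi(Z,(w,\psi(w)))}f(w)\,dw .
\]
Then $\int_{\mathcal Q}|F(z,\varphi(z))|^2dz\ls\Lambda^{-m}\|f\|^2$ for all $\varphi\in\mathcal G$ and all unit cubes $\mathcal Q$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$ and that $\Lambda$ is large. Let $A\Lambda^{-m}$ be the best constant over all $f,\varphi,\mathcal Q$; it is finite. Take $0\le\eta\in C_0^\infty(2\mathcal Q)$ with $\eta=1$ on $\mathcal Q$.

Expand $\int\eta|F|^2$ by a Whitney decomposition in $(w,w')$, stopped at side length $M_0/\Lambda$. The pairs of equal or adjacent smallest cubes contribute at most $CM_0^m\Lambda^{-m}\|f\|^2$, by Cauchy--Schwarz. Every other pair has side $M/\Lambda$ and separation $\sim M/\Lambda$, where $M\ge M_0$ runs through a dyadic sequence. Subdivide these into cubes $q,q'$ of side $L/\Lambda$, with
\[
L\sim M^{1-\delta},\qquad\delta=\alpha/(2m+4).
\]

Let $f_q=f1_q$, let $F_q$ be the corresponding integral, and let $W_q$ be the point of the graph of $\psi$ over the center of $q$. Write $F_q=e^{i\Lambda\Psi(Z,W_q)}G_q$. Then $L^{-|\beta|}\p^\beta G_q$ is an integral of the same form, with an amplitude whose $Z$-derivatives are all bounded. Expanding that amplitude in a Fourier series in $Z$ gives, on every graph from $\mathcal G$,
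\begin{equation}\label{Gq}
\|\p^\beta G_q\|_{L^2(2\mathcal Q)}\ls L^{|\beta|}(A\Lambda^{-m})^{\frac12}\|f_q\| .
\end{equation}
Moreover $F_q\overline{F_{q'}}=e^{iMh}G_q\overline{G_{q'}}$, where the derivatives of $h$ of positive order are bounded. Let $v$ be the unit vector from the center of $q'$ to that of $q$. The hypothesis on $\p_Z\p_W\Psi$ gives $\p_v[h(z,\varphi(z))]\gtrsim1$ for all $\varphi\in\mathcal G$.

Let $\varphi_*$ be the mollification of $\varphi$ at scale $1/L$. Then
\[
|\varphi-\varphi_*|\ls L^{-1-\alpha},\qquad|\p^\beta\nabla\varphi_*|\ls L^{|\beta|},
\]
and the segment from $\varphi$ to $\varphi_*$ lies in $\mathcal G$. Differentiate along this segment and use (\ref{Gq}). This shows that replacing $\varphi$ by $\varphi_*$ changes $\int\eta F_q\overline{F_{q'}}\,dz$ by at most $CML^{-1-\alpha}A\Lambda^{-m}\|f_q\|\|f_{q'}\|$. On the graph of $\varphi_*$, each integration by parts in the direction $v$ gains $L/M$. Thus
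\[
\Bigl|\int\eta F_q\overline{F_{q'}}\,dz\Bigr|\ls\bigl(M^{2\delta-\alpha}+M^{-N\delta}\bigr)A\Lambda^{-m}\|f_q\|\|f_{q'}\| .
\]
Each $q$ has $O(M^{m\delta})$ partners, and $(m+2)\delta=\alpha/2$. Summing over $q,q'$ and $M$ yields $A\le CM_0^m+CM_0^{-\alpha/2}A$. Take $M_0$ large.
\end{proof}

\begin{proposition}\label{dir}
If $\Sigma$ is $C^{1,\alpha}$ with $\alpha>0$, and $B$ is a ball of radius $r\ls1$, then $\|E_\rho\|_{\Sigma\cap B}\ls(1+\rho r)^{1/4}$.
\end{proposition}

\begin{proof}
We may assume that $r$ is small. The kernel of $E_\rho E_\rho^*$ is $\rho^{n-1}\widehat{d\o}(\rho(x-y))$. Its part with $|x-y|\ls1/\rho$ has norm $O(1)$. It suffices to bound by $(\rho s)^{1/2}$ the part with $|x-y|\sim s$, for dyadic $1/\rho\le s\ls r$.

Dilate by $1/s$ and put $\Lambda=\rho s$. The kernel becomes a sum of two terms $\Lambda^{(n-1)/2}e^{\pm i\Lambda|x-y|}a(x-y)$, with $a$ uniformly smooth. On each ball of fixed radius, the dilated surface lies in a graph with $|\nabla\varphi|+[\nabla\varphi]_\alpha\ls s^\alpha$. Restrict $x$ and $y$ to small balls, and remove $a$ by a Fourier series. Rotate the horizontal variables so that $x-y$ is nearly parallel to the $x_1$ axis.

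Write $x=(x_1,Z)$ and $y=(y_1,W)$, and freeze $x_1,y_1$. Then $t=|x_1-y_1|\sim1$, $|Z-W|$ is small, and
\[
|x-y|=t+\frac{|Z|^2+|W|^2}{2t}-\frac{Z\cdot W+R(Z-W)}t ,
\]
where $R$ is smooth and vanishes to fourth order at $0$. After $R$ is cut off outside a small ball, Lemma~\ref{rough} applies with $m=n-2$. The frozen operator therefore has norm $\ls\Lambda^{(n-1)/2}\Lambda^{-(n-2)/2}=\Lambda^{1/2}$. Integrating in $x_1$ and $y_1$ finishes the proof.
\end{proof}

\subsection{Neumann traces}
\begin{proposition}\label{neu}
If $\Sigma$ is $C^{1,\alpha}$ with $0<\alpha<1$, then
\[
\|\p_\nu E_\rho\|_\Sigma\ls(1+\rho)^{\frac54-\frac\alpha{2+2\alpha}} .
\]
\end{proposition}

\begin{proof}
We may assume that $\rho$ is large and that $\Sigma$ is the graph, over a cube, of a compactly supported $\varphi\in C^{1,\alpha}$. Let $u=E_\rho f$ with $\|f\|=1$.

Let $Q$ denote the part of $\Sigma$ over a dyadic cube of side $\ell$, and $\nu_Q$ the normal at its center. Put $\theta=C_0\ell^\alpha$, with $C_0$ so large that $\nabla\varphi$ varies by at most $\theta/100$ on the parent $\hat Q$. Let $\ell_0$ be the least dyadic $\ell$ with $\rho\theta^2\ell\ge1$, and $\ell_1$ the least with $\theta\ge1$. Set
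\[
b_Q(\o)=\chi(|\o\cdot\nu_Q|/\theta),\qquad d_Q=b_{\hat Q}-b_Q .
\]
Then $\theta/2\le|\o\cdot\nu_Q|\le5\theta$ on $\supp d_Q$. For each $Q_0$ of side $\ell_0$,
\[
1=b_{Q_0}+\sum_{Q\supset Q_0,\ \ell<\ell_1}d_Q .
\]

{\bf Step 1.} Fix $Q$, and use orthonormal coordinates $y$ centered on $Q$ with $e_n=\nu_Q$. Let $W_Q=(1+|y'|/\ell+|y_n|/\theta\ell)^{-N}$ with $N$ large. Let $v=E_\rho(d_Qf)$; if $\ell=\ell_0$ we also allow $v=E_\rho(b_Qf)$. We claim that
\begin{equation}\label{slab}
\|\p_\nu v\|_{L^2(Q)}^2\ls\frac{\rho^2\theta^2}{\theta\ell}\int W_Q|u|^2dx .
\end{equation}

The function $v$ is a rapidly convergent superposition of translates of $u$ at scale $1/\rho\theta\le\theta\ell$. Hence $\int W_Q|v|^2\ls\int W_Q|u|^2$. Choose a Schwartz function $\eta$, adapted to the slab $\ell\times\cdots\times\ell\times\theta\ell$, with $\eta\ge1$ on $Q$ and with Fourier support in a small multiple of the dual slab. Put $w=\eta v$. Since $\rho\theta^2\ell\ge1$, on $\supp\hat w$ we have
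\[
|\xi_n|\ls\rho\theta,\qquad\bigl||\xi|-\rho\bigr|\ls1/\ell,
\]
and in the case of $d_Q$ also $|\xi_n|\ge\theta|\xi|/4$.

Any $g$ with this Fourier support satisfies $\|g\|^2_{L^2(Q)}\ls(\theta\ell)^{-1}\|g\|_{L^2(\R^n)}^2$. For $d_Q$, use polar coordinates in $\xi$, Lemma~\ref{trans}, and Cauchy--Schwarz in $|\xi|$. For $b_Q$, use Bernstein's inequality in $y_n$ and $\rho\theta\sim1/\theta\ell$. Finally, $|\p_\nu v|\ls|\p_nw|+\theta|\nabla w|+\rho\theta|w|$ on $Q$, and (\ref{slab}) follows.

{\bf Step 2.} For $j\ge1$, the $j$-fold dilates of the slabs of one generation overlap $O(j^{n-1})$ times. They lie in the set
\[
\mathcal N_j=\{|x|\le Cj,\ |x_n-\varphi(x')|\le Cj^2\theta\ell\}.
\]
By (F1), and by Prop.~\ref{dir} on vertical translates of the graph,
\[
\int_{\mathcal N_j}|u|^2\ls j^{n+1}\min(1,\theta\ell\rho^{\frac12}).
\]
Sum (\ref{slab}) over the cubes of side $\ell$. That generation contributes to $\|\p_\nu u\|_{L^2(\Sigma)}$ at most
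\[
C\rho\min\bigl(\ell^{\frac{\alpha-1}2},\ \ell^\alpha\rho^{\frac14}\bigr).
\]
These numbers decay geometrically on both sides of $\ell=\rho^{-1/(2+2\alpha)}$, where they take the asserted value.
\end{proof}

\section{Mixed decompositions for curved hypersurfaces}\label{sec-curved}
In this section $\Sigma,\Sigma'$ are closed, smooth, convex hypersurfaces of positive curvature, with outer normals $\nu,\nu'$. Nothing is assumed about their relative position. There is $\kappa>0$ such that
\begin{equation}\label{convex}
(\nu'(y)-\nu'(z))\cdot(y-z)\ge\kappa|y-z|^2,\qquad y,z\in\Sigma',
\end{equation}
and likewise on $\Sigma$.

By Lemma~\ref{factor} and Prop.~\ref{dir},
\begin{equation}\label{near}
\sum_{r\le k^{-1/3}}\|[\Phi^r]\|\ls\sum_{r\le k^{-1/3}}k^{-1}(kr)^{\frac12}\ls k^{-\frac23}.
\end{equation}
By Lemma~\ref{factor} and (F2), each single $[\Phi^r]$ is also $O(k^{-2/3})$. We may therefore concentrate on $k^{-1/3}<r\le r_0$, with $r_0$ small.

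\subsection{Components of the operator}
Fix constants $0<c\ll\e\ll\kappa$. For each $r$, take smooth partitions of unity $\{\chi_Q\}$ on $\Sigma$ and $\{\chi_P\}$ on $\Sigma'$, adapted to balls of radius $cr$ with centers $x_Q$ and $y_P$. Only pairs with $r/3\le|x_Q-y_P|\le3r$ contribute to $[\Phi^r]$, and we sum over these. Each index occurs in boundedly many pairs, so the norm of such a sum is controlled by its largest term.

Let $\o_{QP}$ be the direction of $x_Q-y_P$. Take a smooth cutoff $0\le\zeta_{QP}\le1$ on the sphere, equal to $1$ within $\e/2$ of $\pm\o_{QP}$ and supported within $\e$ of these two points. Split $\chi_Q[\Phi^r]\chi_P$ by inserting cutoffs in $(\rho,\o)$ into (\ref{rep}).
\begin{enumerate}[(i)]
\item The \emph{negligible} part consists of the terms with $\rho\notin[k/2,2k]$ or with the factor $1-\zeta_{QP}$.
\item In the remainder, the \emph{glancing} part is given by the sharp cutoff to
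\begin{equation}\label{glance}
|\o\cdot\nu(x_Q)|\le\e r,\qquad|\o\cdot\nu'(y_P)|\le\e r .
\end{equation}
\item The \emph{transversal} part is what is left.
\end{enumerate}
Summing over $Q,P$ gives $[\Phi^r]=N_r+G_r+T_r$, in that order.

\subsection{Bounds for $N_r$ and $T_r$}
\begin{lemma}\label{NT}
The sum of $\|N_r\|+\|T_r\|$ over $k^{-1/3}<r\le r_0$ is $O(k^{-2/3})$.
\end{lemma}

\begin{proof}
We have $kr\ge k^{2/3}$, so by (\ref{rep}) the values $\rho\notin[k/2,2k]$ contribute $O(k^{-N})$. On the support of $1-\zeta_{QP}$, the phase $\rho(x-y)\cdot\o$ has spherical gradient $\gtrsim kr$. Hence $\|N_r\|=O(k^{-N})$.

In $T_r$, one of the conditions (\ref{glance}) fails. Near $x_Q$ and $y_P$, the surfaces are graphs of slope $O(cr)$ over their tangent planes. Apply Lemma~\ref{trans} with $\theta=\e r$ on the side where the condition fails, and (F2) on the other side. This gives
\[
\|T_r\|\ls k^{-1}r^{-\frac12}k^{\frac16}=k^{-\frac23}(k^{\frac13}r)^{-\frac12},
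\]
which is summable.
\end{proof}

\subsection{Almost orthogonality}
\begin{lemma}\label{ao}
For $k^{-1/3}<r\le r'\le r_0$,
\[
\|G_r^*G_{r'}\|+\|G_rG_{r'}^*\|\ls k^{-\frac43}\,r/r' .
\]
\end{lemma}

\begin{proof}
The adjoints $G_r^*$ have the same form as the $G_r$, with the surfaces exchanged. It thus suffices to estimate $\langle G_r\phi,G_{r'}\phi'\rangle$ for unit vectors $\phi,\phi'$.

Write $G_r\phi=\sum\chi_Qu_{QP}$. Here $u_{QP}$ is defined on $\R^n$, and its frequencies $\xi=\rho\o$ satisfy $\rho\sim k$, $\o\in\supp\zeta_{QP}$ and (\ref{glance}). By (\ref{rep}) and (F2), for any bounded function $\mu$ on this frequency set,
\begin{equation}\label{mult}
\|\mu(D)u_{QP}\|_{L^2(\Sigma)}\ls k^{-\frac23}\sup|\mu|\,\|\chi_P\phi\| .
\end{equation}
In particular $\|G_r\|\ls k^{-2/3}$, so we may assume that $r\le cr'$.

Extend $\nu'$ smoothly to $\R^n$, and consider the vector field tangent to $\Sigma$ given by
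\[
V=\nu'-(\nu'\cdot\nu)\nu .
\]
We will show that $V$ has size at most $kr$ on $G_r\phi$, and size at least $kr'$ on the relevant part of $G_{r'}\phi'$.

{\bf Step 1.} On $\supp\chi_Q$ we have $V=V_{QP}+O(r)$, where $V_{QP}$ is the constant vector formed from $\nu'(y_P)$ and $\nu(x_Q)$. By (\ref{glance}), $|V_{QP}\cdot\xi|\ls kr$ on $\supp\hat u_{QP}$. So (\ref{mult}) gives
\begin{equation}\label{VG}
\|VG_r\phi\|\ls(kr+r^{-1})k^{-\frac23}\ls kr\cdot k^{-\frac23}.
\end{equation}

{\bf Step 2.} Let $(Q',P')$ be a pair at scale $r'$ such that $\supp\chi_{Q'}$ meets $\supp G_r\phi$. Other pairs do not contribute. Every $x\in\supp\chi_{Q'}$ is then within $O(cr')$ of a point $y\in\Sigma'$, and $|y-y_{P'}|\ge r'/4$.

If $\rho\o\in\supp\hat u_{Q'P'}$, then $\o$ or $-\o$ is within $O(\e)$ of the direction of $y-y_{P'}$. By (\ref{glance}) and (\ref{convex}),
\[
|V(x)\cdot\o|\ge|(\nu'(y)-\nu'(y_{P'}))\cdot\o|-C\e r'\ge\kappa r'/4-C'\e r'\ge\kappa r'/8 .
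\]

{\bf Step 3.} For these pairs put $a(x,\xi)=\chi_{Q'}(x)/(iV(x)\cdot\xi)$. By Step 2, its derivatives of order $j$ along $\Sigma$ are $O((kr')^{-1}r'^{-j})$. Let
\[
v=\sum a(x,D)u_{Q'P'},\qquad e=\sum(Va)(x,D)u_{Q'P'},
\]
so that $\sum\chi_{Q'}u_{Q'P'}=Vv-e$. Expand $a$ and $Va$ in Fourier series in local coordinates at scale $r'$, and apply (\ref{mult}) to each coefficient. This yields
\[
\|v\|\ls(kr')^{-1}k^{-\frac23},\qquad\|e\|\ls(kr'^2)^{-1}k^{-\frac23}.
\]
Now integrate by parts once on $\Sigma$ and use (\ref{VG}):
\[
|\langle G_r\phi,G_{r'}\phi'\rangle|\ls k^{-\frac43}\Bigl(\frac r{r'}+\frac1{kr'^2}\Bigr).
\]
The second term is smaller than the first, because $krr'\ge1$.
\end{proof}

Combining (\ref{near}), Lemmas~\ref{NT} and \ref{ao}, and (F4), we obtain:

\begin{corollary}\label{single}
For closed, smooth, convex $\Sigma,\Sigma'$ of positive curvature, $\|[\Phi_k]\|\ls k^{-2/3}$.
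\end{corollary}

\section{Double layers on smooth hypersurfaces}\label{sec-double}
Now let $\Sigma,\Sigma'$ be smooth boundaries of bounded domains. Put $\beta=\frac16$ if both have positive curvature, and $\beta=\frac14$ otherwise. By (F2) and Prop.~\ref{dir}, $\|E_\rho\|\ls(1+\rho)^\beta$ on both surfaces. Define, by the spectral theorem,
\[
\mathcal B=(-\Delta_\Sigma-k^2)_+^{1/2}.
\]
A crude exterior mass estimate will be enough.

\begin{lemma}\label{ext}
With $\tau=\max(\rho,k)$, one has $\|\mathcal BE_\rho\|_\Sigma\ls\tau^\beta\bigl(\tau|\rho-k|+\tau^{7/5}\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
Let $-\Delta_\Sigma e=\lambda^2e$ with $\|e\|=1$ and $\lambda\ge1$. Suppose $|\xi|\le\lambda-\lambda^{2/5}$, and set
\[
p=\lambda^2-|\xi|^2+(\xi\cdot\nu)^2\ge\lambda^{7/5}.
\]
The first derivatives of $p$ on $\Sigma$ are $O(\lambda p^{1/2})$ and the higher ones are $O(\lambda^2)$. Thus $|\p^jp|\ls p\lambda^{3j/10}$.

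We have $(\Delta_\Sigma+\lambda^2)(e^{ix\cdot\xi}a)=e^{ix\cdot\xi}(pa+\mathcal La)$, where $\mathcal L-\Delta_\Sigma$ is a first order operator with smooth coefficients of size $O(\lambda)$. Hence
\[
\int_\Sigma e^{ix\cdot\xi}a\,\bar e=-\int_\Sigma e^{ix\cdot\xi}\mathcal L(a/p)\,\bar e .
\]
Starting from $a=1$, each use of this identity gains $\lambda^{1+3/10-7/5}=\lambda^{-1/10}$. So $\int e^{ix\cdot\xi}\bar e=O(\lambda^{-N})$.

By Weyl's law, the eigenfunctions with $\lambda\ge\tau+C\tau^{2/5}$ therefore contribute $O(1)$ to $\|\mathcal BE_\rho\|$. On the span of the others, $\mathcal B^2\ls\tau|\rho-k|+\tau^{7/5}$.
\end{proof}

\begin{proposition}\label{double}
$\|[\p_\nu\Phi_k]\|\ls k^\beta$.
\end{proposition}

\begin{proof}
Split a density on $\Sigma'$ into its parts inside, outside and on $\Sigma$. For fixed $k$ the operator is bounded, by (F3). By density it suffices to treat two cases, with $\|\phi\|=1$: either $\phi$ has compact support strictly on one side of $\Sigma$, or $\Sigma'=\Sigma$ and $\phi$ is smooth.

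In both cases $u=\Phi_k*(\phi\,d\sigma)$ solves the Helmholtz equation on one side of $\Sigma$ and is smooth up to $\Sigma$. Its normal derivative from that side differs from $[\p_\nu\Phi_k]\phi$ by $0$ or $\pm\phi/2$.

Let $Z$ be a smooth, compactly supported vector field equal to $\nu$ on $\Sigma$. Integrate over that side the divergence of the Rellich field
\[
2\operatorname{Re}\bigl((Z\cdot\nabla\bar u)\nabla u\bigr)+(k^2|u|^2-|\nabla u|^2)Z .
\]
Since $\int_\Sigma(|\nabla_\Sigma u|^2-k^2|u|^2)\le\|\mathcal Bu\|^2$, this gives
\begin{equation}\label{rellich}
\|\p_\nu u\|^2_{L^2(\Sigma)}\le\|\mathcal Bu\|^2_{L^2(\Sigma)}+C\int_{\supp Z}(|\nabla u|^2+k^2|u|^2)\,dx .
\end{equation}
Write $u=u^0+\sum u^r$ according to the decomposition of $\Phi_k$.

Consider first the volume term. The contribution of $u^0$ is $O(1)$, by Cauchy--Schwarz with $|x|^{2-2n}=|x|^{3/2-n}|x|^{1/2-n}$. By Plancherel's theorem,
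\[
\int(|\nabla u^r|^2+k^2|u^r|^2)\,dx=C\int(\rho^2+k^2)|m_r(\rho)|^2\|E_\rho^*\phi\|^2d\rho\ls rk^{2\beta}.
\]
The square roots sum over $r\ls1$ to $O(k^\beta)$.

For the boundary term, set $r_1=k^{2\beta-1}$. For $r\le r_1$ we use $\|\mathcal Bg\|\le\|\nabla_\Sigma g\|$. By (\ref{zero}), Lemma~\ref{factor} and Prop.~\ref{dir},
\[
\|\mathcal Bu^0\|+\sum_{r\le r_1}\|\mathcal Bu^r\|\ls1+\sum_{r\le r_1}(kr)^{\frac12}\ls k^\beta .
\]
For $r>r_1$, (\ref{rep}) and Lemma~\ref{ext} give
\[
\sum_{r>r_1}\|\mathcal Bu^r\|\ls k^{2\beta-1}\sum_{r_1<r\ls1}\bigl((k/r)^{\frac12}+k^{\frac7{10}}\bigr)\ls k^\beta+k^{2\beta-\frac3{10}}\log k .
\]
Since $\beta<\frac3{10}$, the right side of (\ref{rellich}) is $O(k^{2\beta})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
Partition $\Gamma$ into finitely many small Borel sets, each contained in a hypersurface of the given class. On each set, the normal of $\Gamma$ agrees almost everywhere, up to sign, with that of the hypersurface. It therefore suffices to bound $[\Phi_k]$ and $[\p_\nu\Phi_k]$ for each pair $\Sigma,\Sigma'$ of these hypersurfaces.

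Suppose they are $C^{1,\alpha}$. Then (\ref{zero}), Lemma~\ref{factor} and Props.~\ref{dir} and \ref{neu} give
\begin{align*}
\|[\Phi_k]\|&\ls k^{-1}+\sum_{r\ls1}k^{-1}(kr)^{\frac12}\ls k^{-\frac12},\\
\|[\p_\nu\Phi_k]\|&\ls1+\sum_{r\ls1}k^{\frac14-\frac\alpha{2+2\alpha}}(kr)^{\frac14}\ls k^{\frac1{2+2\alpha}} .
\end{align*}
This proves the first case, and the single layer bound in the second.

A sufficiently small piece of a smooth hypersurface lies in a closed one. If the piece is curved, the closed hypersurface can be taken convex with positive curvature, by patching the piece to an osculating ellipsoid. The three remaining bounds are then Prop.~\ref{double}, with $\beta=\frac14$ and $\beta=\frac16$, and Cor.~\ref{single}. \qed

\section{Lipschitz boundaries: a counterexample}\label{sec-lip}
The imaginary part of the Fourier transform of $\Phi_k$ is $\frac\pi{2k}\delta(|\xi|-k)$. Hence $\operatorname{Im}\langle S_k\phi,\phi\rangle=c_nk^{-1}\|E_k^*\phi\|^2$, and
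\begin{equation}\label{lower}
\|S_k\|\ge c_nk^{-1}\|E_k\|_\Gamma^2 .
\end{equation}
We take a lacunary sum of beams traveling along a hyperplane. We then corrugate the hyperplane so that much of its area lies where the beams are in phase.

\subsection{Construction of the function $f$}
Fix $c$ small and then $A\ge200+2\pi/c$. Put $\delta=k^{-1/2}$ and $\lambda_j=A^j/\delta$ for $1\le j\le J$. Here $J\sim\log k$ is maximal subject to $\lambda_J\le ck^{3/4}$. Let $f$ be the indicator function of the set of $\o=\xi/k\in S^{n-1}$ such that $\xi_1>0$ and, for some $j$,
\[
|\xi_2-\lambda_j|\le c,\qquad|\xi_i|\le c\ \ (2<i<n),\qquad|\xi_n|\le ck^{\frac12}.
\]
Then $\int f=\|f\|^2\sim Jk^{3/2-n}$. Put $\mu_j=(k^2-\lambda_j^2)^{1/2}-k$, so that $\delta|\mu_j|\le c^2$. For $\xi$ in the $j$th set, $|x|\le2$ and $|x_n|\le\delta$,
\[
x\cdot\xi=kx_1+\mu_jx_1+\lambda_jx_2+O(c).
\]

For all integers $p,q$ there is $y_{pq}\in[q\delta,q\delta+\delta/10]$ such that
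\[
\operatorname{dist}(\mu_jp\delta+\lambda_jy_{pq},\,2\pi\mathbb Z)\le c,\qquad1\le j\le J .
\]
Indeed, any interval of length at least $4\pi/\lambda_j$ contains an interval of length $2c/\lambda_j\ge4\pi/\lambda_{j+1}$ on which the $j$th condition holds, and we iterate. It follows that
\begin{equation}\label{bright}
|E_kf(x)|^2\gtrsim k^{n-1}\Bigl(\int f\Bigr)^2\sim Jk^{\frac12}\|f\|^2
\end{equation}
on each of the sets $F_{pq}=\{|x|\le2,\ |x_1-p\delta|\le\delta,\ x_2=y_{pq},\ |x_n|\le\delta\}$.

\subsection{Proof of Theorem \ref{lip}}
Start with the domain and the cubes $\mathcal C_m$ of \S\ref{sec-sharp}, placed in the unit ball. Let $\eta\in C_0^\infty(-\frac14,\frac14)$ equal $1$ on $[-\frac18,\frac18]$. Let $\eta_m\in C_0^\infty(\mathcal C_m)$, $0\le\eta_m\le1$, equal $1$ on a smaller cube. Define
\[
\varphi_m(x')=\eta_m(x')\sum_{p,q}(y_{pq}-x_2)\,\eta\Bigl(\frac{x_1-p\delta}\delta\Bigr)\eta\Bigl(\frac{x_2-y_{pq}}\delta\Bigr).
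\]
The summands have disjoint supports. So $|\nabla\varphi_m|\le C$, with $C$ independent of $m$, once $k$ is large in terms of $m$.

Replace $\mathcal C_m$ by the graph of $\varphi_m$, and apply the shear $x\mapsto x+x_ne_2$ to the whole domain. Where all the cutoffs equal $1$, we have $x_2+\varphi_m=y_{pq}$. That part of the sheared boundary thus lies in $\bigcup F_{pq}$, and its area is bounded below independently of $k$. By (\ref{lower}) and (\ref{bright}),
\[
\|S_k\|\ge c_mk^{-\frac12}\log k,
\]
whatever the rest of the boundary is. Choose $k=k_m\ge m$ with $\e(k_m)\le c_m$, and make all the replacements before shearing. The result is a linear image of a Lipschitz domain, and hence is Lipschitz. \qed

\subsection{Remark}\label{final}
For Lipschitz $\Gamma$, the fractal restriction theorem of Du and Zhang \cite{DZ} gives $\|E_\rho\|_\Gamma^2\le C_\e(1+\rho)^{1-1/n+\e}$. Lemma~\ref{factor} then yields
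\[
\|S_k\|\le C_\e k^{-\frac1n+\e},\qquad\|D_k\|\le C_\e k^{1-\frac1n+\e}.
\]
For $n\ge3$ we do not know whether the loss in Thm.~\ref{lip} can be as large as a power of $k$.

\begin{thebibliography}{99}

\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).

\bibitem{CGLL} S. Chandler-Wilde, I. Graham, S. Langdon and M. Lindner, \emph{Condition number estimates for combined potential boundary integral operators in acoustic scattering}, J. Integral Equations Appl. 21 (2009).

\bibitem{CGLS} S. Chandler-Wilde, I. Graham, S. Langdon and E. Spence, \emph{Numerical-asymptotic boundary integral methods in high-frequency acoustic scattering}, Acta Numer. 21 (2012).

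\bibitem{CHT} H. Christianson, A. Hassell and J. Toth, \emph{Exterior mass estimates and $L^2$ restriction bounds for Neumann data along hypersurfaces}, Int. Math. Res. Not. (2015).

\bibitem{CMM} R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982).

\bibitem{Da} G. David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019).

\bibitem{FGP} R. Felea, A. Greenleaf and M. Pramanik, \emph{An FIO calculus for marine seismic imaging, II: Sobolev estimates}, Math. Ann. 352 (2012); arXiv:0903.1780.

\bibitem{Ga} J. Galkowski, \emph{Distribution of resonances in scattering by thin barriers}, Mem. Amer. Math. Soc. 259 (2019).

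\bibitem{GSm} J. Galkowski and H. Smith, \emph{Restriction bounds for the free resolvent and resonances in lossy scattering}, Int. Math. Res. Not. (2015).

\bibitem{GSp} J. Galkowski and E. Spence, \emph{Wavenumber-explicit regularity estimates on the acoustic single- and double-layer operators}, Integral Equations Operator Theory 91 (2019).

\bibitem{HT} X. Han and M. Tacy, \emph{Sharp norm estimates of layer potentials and operators at high frequency}, with an appendix by J. Galkowski, J. Funct. Anal. 269 (2015).

\bibitem{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. 21 (2009).

\bibitem{MT} R. Melrose and M. Taylor, \emph{Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle}, Adv. Math. 55 (1985).

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{Radon transforms and torsion}, Int. Math. Res. Not. (1991).

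\bibitem{SS} H. Smith and C. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. 198 (2007).

\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.

\bibitem{Ta} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa 26 (1998).

\bibitem{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\end{thebibliography}
\end{document}
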